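\documentclass[letterpaper, reqno, 11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsfonts,mathrsfs}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate, url}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\inv}{^{-1}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\tx}{\widetilde{x}}
\newcommand{\GGM}{\mathscr{G}(\Gamma\curvearrowright M)}
\newcommand{\GLN}{\mathscr{G}(\Lambda\curvearrowright N)}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\FSL}{FSL}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
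\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}

\begin{document}

\title{A short proof of the rigidity of warped cones}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} Fisher, Nguyen and van Limbeek proved that two free, minimal, isometric actions on closed manifolds with quasi-isometric warped cones are affinely commensurable, provided that the groups have no virtual abelian factor. We give a short, self-contained proof. The quasi-isometry is lifted to universal covers, and the conjugacy is read off from the displacement of a single point. The method also proves the version of their theorem for sequences of level sets, and shows that the extra hypothesis they impose there, Property $\FSL$, is unnecessary.
\end{abstract}

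\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

\subsection{Brief overview} Roe's warped cone \cite{Roe} turns a group action on a compact space into an unbounded metric space. The main theorem of Fisher--Nguyen--van Limbeek \cite{FNvL} says that many actions can be recovered, up to finite covers, from the quasi-isometry class of this space. Sections \ref{sec:prelim}--\ref{sec:conj} contain a complete proof of that theorem which uses only textbook facts. Section \ref{sec:levels} is not needed for this proof. It strengthens the companion theorem of \cite{FNvL} on level sets.

\subsection{Warped cones} \label{sec:intro_cones}
As in \cite{FNvL}, manifolds are connected. For a Riemannian manifold $(P,g)$, let $tP$ be $P$ with distances multiplied by $t$, and let $\calO P$ be $P\times(0,\infty)$ with the cone metric $t^2g+dt^2$ (see Remark \ref{rmk:convention}). Suppose a finitely generated group $\Gamma$, with word norm $\|\cdot\|$, acts by isometries on a closed manifold $M$. The \emph{geometric cone} and its \emph{level sets} are the metric quotients
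	$$\GGM:=(\calO M\times\Gamma)/\Gamma,\qquad M_t:=(tM\times\Gamma)/\Gamma$$
by the diagonal actions. If the action is minimal, then the closure of $\Gamma$ in $\Isom(M)$ is a compact Lie group acting transitively, so $M$ is a homogeneous space. A map $G/H\to K/C$ of homogeneous spaces is \emph{affine} if, up to a translation, it is induced by a homomorphism $G\to K$.

\begin{dfn}[\cite{FNvL}] Two actions are \emph{commensurable} if one of the manifolds finitely covers the other, and the group upstairs consists of all lifts of elements of the group downstairs. An \emph{affine commensuration} of $\Gamma\curvearrowright M$ and $\Lambda\curvearrowright N$ is given by actions $\Gamma'\curvearrowright M'$ and $\Lambda'\curvearrowright N'$ respectively commensurable to them, an isomorphism $\varphi:\Gamma'\to\Lambda'$, and a $\varphi$-equivariant affine bi-Lipschitz homeomorphism $M'\to N'$.
\end{dfn}

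The theorem we reprove is the following.

\begin{thm}[{\cite[Theorem 1.4]{FNvL}}]\label{thm:main}
Let $\Gamma\curvearrowright M$ and $\Lambda\curvearrowright N$ be free, minimal, isometric actions of finitely presented groups on closed manifolds. Suppose that neither group is commensurable to a group with a nontrivial free abelian factor. If $\GGM$ and $\GLN$ are quasi-isometric, then the two actions admit an affine commensuration.
\end{thm}

The applications to expanders in \cite{FNvL} rest on a version for sequences of level sets. It is proved there under an additional hypothesis, either a finiteness condition on outer automorphisms called Property $\FSL$, or a stabilization condition on the quasi-isometries \cite[Theorems 1.5 and 5.1]{FNvL}. We prove it with neither.

\begin{thm}\label{thm:levels}
Let the two actions and groups be as in Theorem \ref{thm:main}. Instead of a quasi-isometry of cones, suppose that there are quasi-isometries $M_{t_n}\to N_{s_n}$ with constants independent of $n$, where $t_n,s_n\to\infty$. Then the two actions admit an affine commensuration.
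\end{thm}

\subsection{History and motivations} De Laat--Vigolo \cite{dLV} and Sawicki \cite{Sawicki} showed that the level sets determine $\Gamma\times\bbZ^{\dim M}$ up to quasi-isometry. Sawicki also obtained a conjugacy when the quasi-isometry is induced by a homeomorphism $M\to N$. Delabie--Khukhro \cite{DK} used coarse fundamental groups to prove rigidity of box spaces, and these groups were computed for warped cones by Vigolo \cite{Vigolo} and in \cite{FNvL}. We know of no earlier proof of Theorem \ref{thm:main} other than the original one.

Several ideas below come from \cite{FNvL}. The space $(M\times W)/\Gamma$ on which we build appears there as a heuristic \cite[\S 3.1]{FNvL}. We keep the plan of first identifying the groups of lifts to the universal covers, and then using the absence of abelian factors to pass to finite quotients. In particular, Proposition \ref{prop:finite} is a variant of \cite[Lemma 4.6]{FNvL}, and the stable norm bound in Section \ref{sec:levels} is modeled on \cite[Proposition 5.6]{FNvL}.

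Lemma \ref{lem:thick} is a form of the asymptotic faithfulness of Sawicki--Wu \cite{SW}. Lemma \ref{lem:lift} is the classical monodromy principle at a fixed scale; Weighill \cite{Weighill} has proved a related lifting lemma for coarse homotopies. The determinant argument in Section \ref{sec:comm} is a known device for linear groups (compare \cite{Button}). Lemma \ref{lem:traces} adapts Kronecker's argument on algebraic integers with bounded conjugates, and is close to the discrete embeddability of fields in \cite{GHW}. We prove all of these statements in the form in which they are used.

\subsection{Hypotheses on group actions} Examples of Kim \cite{Kim} and of Kielak--Sawicki \cite[Appendix]{Sawicki} show that abelian factors must be excluded. We use this hypothesis only in Proposition \ref{prop:finite}. In Theorem \ref{thm:main}, finite presentation can be weakened to finite generation (Remark \ref{rmk:fg}). Whether Property $\FSL$ is needed for level sets was left open in \cite[\S 1.5]{FNvL}, and Theorem \ref{thm:levels} shows that it is not.

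\subsection{Basic intuition and outline of the proofs and the paper}
The original proof develops a calculus of discrete paths and homotopies, and uses it to compute coarse fundamental groups. It then corrects the quasi-isometry on each level set, shows that the corrected maps are approximately continuous and approximately equivariant, extracts a limiting semiconjugacy, and promotes this to an affine conjugacy.

Two observations let us skip these steps. First, the warped cone is quasi-isometric to a manifold whose noncontractible loops become long far from the tip. A quasi-isometry of such manifolds lifts, far from the tip, to an \emph{exactly} equivariant map of their ordinary universal covers. Second, a minimal isometric action is determined by the function $\gamma\mapsto d(\gamma x,x)$ for one point $x$, and an equivariant coarsely Lipschitz map controls such functions. So the only limit we take is that of a sequence of points.

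Section \ref{sec:prelim} introduces the manifold, and Section \ref{sec:lift} lifts the quasi-isometry. Section \ref{sec:comm} constructs the finite quotients, and Section \ref{sec:conj} shows that they are affinely conjugate. Section \ref{sec:levels} treats level sets.

\section{Preliminary remarks}
\label{sec:prelim}

Throughout, the actions and groups are as in Theorem \ref{thm:main}. Let $\tG$ be the group of all lifts of elements of $\Gamma$ to the universal cover $\tM$. Then $\tG/\pi_1(M)=\Gamma$, and $\tG$ acts freely on $\tM$ because $\Gamma$ acts freely on $M$. Define $\tL$ in the same way.

\subsection{A Riemannian model} Being finitely presented, $\Gamma$ is the fundamental group of a closed Riemannian manifold. Let $W$ be its universal cover, on which $\tG$ acts through $\Gamma$. Set
	$$\tX:=\calO\tM\times W,\qquad X:=\tX/\tG=(\calO M\times W)/\Gamma .$$
By the \v{S}varc--Milnor lemma, an orbit map $\Gamma\to W$ is an equivariant quasi-isometry. It therefore induces a quasi-isometry $\GGM\to X$. In the same way we define $\tY=\calO\tN\times V$ and $Y=\tY/\tL$ from $\Lambda\curvearrowright N$.

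We call the cone coordinate $t$ the \emph{height}. The points of $\tX$ of height greater than $T$ form a simply connected manifold $\tX_{>T}$, which we equip with its own path metric.

\subsection{Thickness at large height} In any cone $\calO P$ we have
\begin{equation}\label{eq:cone}
	d\big((p,t),(p',t)\big)\geq t\,\min\{\tfrac12 d(p,p'),\,1\}.
\end{equation}
Indeed, a path between these points either stays above height $t/2$ or has length at least $t$.

Given an isometric group action, call a point \emph{$r$-thick} if every nontrivial element moves it by at least $4r$. This depends only on the orbit, so we also apply the term to points of the quotient.

\begin{lem}\label{lem:thick} For each $r$, all points of $\tX$ of sufficiently large height are $r$-thick.
\end{lem}
\begin{proof} Otherwise there are nontrivial $\delta_n\in\tG$ moving points $(x_n,t_n,w_n)$ by less than $4r$, with $t_n\to\infty$. The action of $\tG$ on $\tM\times W$ is proper and cocompact. After translating the points and conjugating the $\delta_n$, we may thus assume that $(x_n,w_n)$ converges to some $(x,w)$. We have $d(\delta_nw_n,w_n)<4r$, and $d(\delta_nx_n,x_n)\to0$ by \eqref{eq:cone}. By properness, one element occurs infinitely often among the $\delta_n$. It fixes $x$, contradicting freeness.
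\end{proof}

\section{Lifting of quasi-isometries}
\label{sec:lift}

\subsection{Statement of result} Call a map $F$ from a Riemannian manifold to a metric space \emph{$r$-continuous} if $d(Fz,Fz')<r$ whenever $d(z,z')<1$. By subdividing paths, such a map satisfies
\begin{equation}\label{eq:lip}
	d(Fz,Fz')\leq r\,(d(z,z')+1)\qquad\text{for all }z,z'.
\end{equation}

\begin{prop}\label{prop:lift} Suppose $X$ and $Y$ are quasi-isometric. Then there are an isomorphism $\Phi:\tG\to\tL$, constants $r,T,\kappa>0$, and $r$-continuous maps
	$$F:\tX_{>T}\to\tY,\qquad F':\tY_{>T}\to\tX$$
that are equivariant for $\Phi$ and $\Phi\inv$ respectively, and that send points of height $t$ to points of height at least $\kappa t$.
\end{prop}

\subsection{Monodromy at a fixed scale}

\begin{lem}\label{lem:lift} Let a group $\Delta$ act properly by isometries on a metric space $E$, and let $Z$ be a simply connected Riemannian manifold.
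\begin{enumerate}[(i)]
	\item An $r$-continuous map $Z\to E/\Delta$ with $r$-thick values has an $r$-continuous lift $Z\to E$.
	\item Let $F_1,F_2:Z\to E$ be $r$-continuous, and let $F_1$ have $r$-thick values. Suppose that for each $z$ there is $\delta_z\in\Delta$ with $d(\delta_zF_1z,F_2z)<r$. Then $\delta_z$ does not depend on $z$.
\end{enumerate}
\end{lem}
\begin{proof} (i) Let $\sigma:Z\to E$ be any set-theoretic lift. Whenever $d(z,z')<1$, choose $c(z,z')\in\Delta$ with $d(\sigma z,c(z,z')\sigma z')<r$. If $z,z',z''$ have pairwise distances less than $1$, then $c(z,z')c(z',z'')\sigma z''$ and $c(z,z'')\sigma z''$ are less than $3r$ apart. By thickness,
	$$c(z,z')c(z',z'')=c(z,z'').$$
The open balls of radius $\frac12$ about $z$ and $z'$ meet exactly when $d(z,z')<1$. So the constants $c(z,z')$ are the transition functions, for the cover by these balls, of a covering space of $Z$ with fiber $\Delta$. As $Z$ is simply connected, this covering has a section. In the chart over the ball about $z$, which is connected, the section is a constant $u(z)\in\Delta$, and $u(z)=c(z,z')u(z')$. The lift $Fz:=u(z)\inv\sigma z$ then satisfies $d(Fz,Fz')=d(\sigma z,c(z,z')\sigma z')<r$ whenever $d(z,z')<1$.

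(ii) If $d(z,z')<1$, then consecutive points of the list
	$$\delta_zF_1z,\quad F_2z,\quad F_2z',\quad \delta_{z'}F_1z',\quad \delta_{z'}F_1z$$
are less than $r$ apart. Hence $\delta_z=\delta_{z'}$ by thickness, and the claim follows since $Z$ is connected.
\end{proof}

\subsection{End of the proof}
\begin{proof}[Proof of Proposition \ref{prop:lift}] Let $f:X\to Y$ be a quasi-isometry with coarse inverse $f'$, and choose $r\geq1$ so that both are $r$-continuous. In $X$ and in $Y$, height is $1$-Lipschitz, and a point of height $t$ is at distance $|t-1|$ from the compact set of points of height $1$. So height differs from distance to a basepoint by a bounded amount. Hence there are $\kappa,T>0$ such that $f$ and $f'$ send points of height $t>T$ to points of height at least $\kappa t$. By Lemma \ref{lem:thick}, we can enlarge $T$ so that these image points are $r$-thick.

By Lemma \ref{lem:lift}(i), the composition $\tX_{>T}\to X\to Y$ has an $r$-continuous lift $F$. For $\delta\in\tG$, the map $F\circ\delta$ is another such lift. By Lemma \ref{lem:lift}(ii), $F\circ\delta=\Phi(\delta)\circ F$ for some $\Phi(\delta)\in\tL$. Since $\tL$ acts freely, $\Phi$ is a homomorphism. Likewise $f'$ has a lift $F'$, equivariant for a homomorphism $\Psi:\tL\to\tG$.

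Take $r'\geq r(r+1)$ larger than the distance from $f'f$ to the identity. Take $T'\geq T$ so large that $\kappa T'\geq T+r$ and all points of $\tX_{>T'}$ are $r'$-thick. Paths of length less than $r$ starting in $F(\tX_{>T'})$ stay in $\tY_{>T}$. So $F'F$ is defined on $\tX_{>T'}$, and is $r'$-continuous by \eqref{eq:lip}. It covers $f'f$. Applying Lemma \ref{lem:lift}(ii) to the inclusion and to $F'F$, we find $\delta_0\in\tG$ with
	$$d(\delta_0z,F'Fz)<r'\qquad\text{for all }z\in\tX_{>T'}.$$
For $\delta\in\tG$, the point $F'F\delta z=\Psi\Phi(\delta)F'Fz$ is then within $r'$ of both $\delta_0\delta z$ and $\Psi\Phi(\delta)\delta_0z$. By thickness, $\Psi\Phi(\delta)=\delta_0\delta\delta_0\inv$. Symmetrically, $\Phi\Psi$ is an inner automorphism, so $\Phi$ is an isomorphism. Finally, replace $F'$ by $\delta_0\inv F'$, which is $\Phi\inv$-equivariant.
\end{proof}

\section{Construction of the commensurable actions}
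\label{sec:comm}

This section is algebraic. It shows that any isomorphism $\tG\to\tL$ descends to quotients of $\Gamma$ and $\Lambda$ by finite normal subgroups.

\begin{prop}\label{prop:finite} If $\rho:\tG\to\Lambda$ is a surjective homomorphism, then $\rho(\pi_1(M))$ is finite.
\end{prop}
\begin{proof} The lifts of all isometries of $M$ form the normalizer $H$ of $\pi_1(M)$ in $\Isom(\tM)$. This is a Lie group acting transitively, with compact stabilizers, on the connected manifold $\tM$. So it has finitely many components. Its identity component $H^0$ normalizes the discrete group $\pi_1(M)$, and hence centralizes it. Thus $\pi_1(M)\cap H^0$ is central in $\tG\cap H^0$. It has finite index in $\pi_1(M)$, so it is a finitely generated abelian group.

Suppose $\rho(\pi_1(M))$ is infinite. Then $\rho(\pi_1(M)\cap H^0)$ contains an element $\lambda$ of infinite order, which is central in the finite-index subgroup $\Lambda_0:=\rho(\tG\cap H^0)$ of $\Lambda$. Embed the compact Lie group $\Isom(N)$ in some $\Un(m)$. Then $\lambda$ has an eigenvalue that is not a root of unity, and $\Lambda_0$ preserves the corresponding eigenspace. The determinant on this eigenspace maps $\Lambda_0$ onto a finitely generated abelian group in which the image of $\lambda$ has infinite order. So there is a homomorphism $\chi:\Lambda_0\to\bbZ$ with $\chi(\lambda)\neq0$. Now $\ker\chi\times\langle\lambda\rangle$ has finite index in $\Lambda$, contrary to hypothesis.
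\end{proof}

\begin{constr}\label{constr:quot} Let $\Phi:\tG\to\tL$ be an isomorphism. Let $A$ be the image of $\Phi\inv(\pi_1(N))$ in $\Gamma$, and $B$ the image of $\Phi(\pi_1(M))$ in $\Lambda$. These subgroups are normal, and they are finite by Proposition \ref{prop:finite} and its symmetric counterpart. Set
	$$\Gamma':=\Gamma/A,\quad M':=M/A,\qquad \Lambda':=\Lambda/B,\quad N':=N/B.$$
The action of $\Gamma'$ on $M'$ is free, minimal and isometric. The finite covering $M\to M'$ has deck group $A$, so $\Gamma$ is the group of all lifts of $\Gamma'$, and the two actions are commensurable. The same holds for $\Lambda'$. Finally, $\Phi$ induces an isomorphism
	$$\varphi:\ \Gamma'=\tG\big/\big(\pi_1(M)\,\Phi\inv(\pi_1(N))\big)\longrightarrow\tL\big/\big(\Phi(\pi_1(M))\,\pi_1(N)\big)=\Lambda'.$$
\end{constr}

\section{Construction of the conjugacy}
\label{sec:conj}

\subsection{A criterion for affine conjugacy} We say that an isomorphism $\varphi:\Gamma'\to\Lambda'$ is \emph{controlled} if there are $x\in M'$, $y\in N'$ and $D\geq0$ such that
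\begin{equation}\label{eq:controlled}
	d(\varphi(\gamma)y,y)\leq D\,d(\gamma x,x)\qquad\text{for all }\gamma\in\Gamma'.
\end{equation}

\begin{prop}\label{prop:criterion} If $\varphi$ and $\varphi\inv$ are both controlled, possibly with different basepoints, then there is a $\varphi$-equivariant affine diffeomorphism $M'\to N'$.
\end{prop}
\begin{proof} Applying \eqref{eq:controlled} to $\eta\inv\gamma\eta$ shows that it also holds with basepoints $\eta x$ and $\varphi(\eta)y$, for any $\eta\in\Gamma'$. The points $\varphi(\eta)y$ are dense in $N'$, so
	$$\max_{q\in N'}d(\varphi(\gamma)q,q)\leq D\max_{p\in M'}d(\gamma p,p).$$
Thus $\varphi$ is Lipschitz for the uniform metrics on the isometry groups, and likewise so is $\varphi\inv$. Hence $\varphi$ extends to an isomorphism of compact Lie groups $\varphi:G\to K$ between the closures of $\Gamma'$ and $\Lambda'$.

By continuity \eqref{eq:controlled} holds on $G$, so the stabilizers satisfy $\varphi(G_x)\subseteq K_y$. In the same way $\varphi\inv$ embeds some point stabilizer of $K$ in one of $G$. Stabilizers of a transitive action are conjugate, so $K_y$ is isomorphic to a closed subgroup of $\varphi(G_x)$. But a proper closed subgroup of $K_y$ has smaller dimension or fewer components than $K_y$. Therefore $\varphi(G_x)=K_y$, and $gx\mapsto\varphi(g)y$ is the required diffeomorphism.
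\end{proof}

\subsection{End of the proof}
\begin{proof}[Proof of Theorem \ref{thm:main}] Take $\Phi,F,F'$ from Proposition \ref{prop:lift}, and $\varphi$ from Construction \ref{constr:quot}. Diffeomorphisms of closed manifolds are bi-Lipschitz. So by Proposition \ref{prop:criterion} and symmetry, it suffices to show that $\varphi$ is controlled.

Fix $\tx\in\tM$, with image $x\in M'$, and fix $w\in W$. For $t>T$ put $z_t:=(\tx,t,w)$. Let $(y_t,s_t)$ be the image of $Fz_t$ under the projection $\tY\to\calO N'$, so that $s_t\geq\kappa t$. By compactness, $y_t$ converges to a point $y\in N'$ along some sequence $t\to\infty$.

Let $\gamma\in\Gamma'$. As $\delta$ runs over the preimages of $\gamma$ in $\tG$, the point $\delta\tx$ runs over the fiber above $\gamma x$. Choose $\delta$ with $d(\delta\tx,\tx)=d(\gamma x,x)$. By equivariance and \eqref{eq:lip},
	$$d(\Phi(\delta)Fz_t,Fz_t)=d(F\delta z_t,Fz_t)\leq r\big(t\,d(\gamma x,x)+d(\delta w,w)+1\big).$$
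The projection to $\calO N'$ is equivariant and $1$-Lipschitz, so by \eqref{eq:cone} the left side is at least $\kappa t\min\{\frac12d(\varphi(\gamma)y_t,y_t),1\}$. Dividing by $t$ and passing to the limit gives
	$$\kappa\min\{\tfrac12d(\varphi(\gamma)y,y),\,1\}\leq r\,d(\gamma x,x).$$
This implies \eqref{eq:controlled} with $D=(2+\diam N')\,r/\kappa$.
\end{proof}

\begin{rmk}\label{rmk:convention} In \cite{FNvL} the cone metric is written $tg+dt^2$, and Lemma 2.1 there shows that distances at height $t$ are meant to be scaled by $t$. If the formula is instead read as a Riemannian tensor, the proof still applies. The factor $t$ in \eqref{eq:cone} becomes $\sqrt t$ for $t\geq1$, and in the last step one divides by $\sqrt t$.
\end{rmk}

\begin{rmk}\label{rmk:fg} Theorem \ref{thm:main} holds for finitely generated groups. Let $W$ be a regular cover of a closed surface with deck group $\Gamma$, and choose $V$ similarly. Simple connectivity was used only to construct $F$ and $F'$, since Lemma \ref{lem:lift}(ii) needs only connectivity. Construct $F$ first on $\tM\times(T,\infty)\times\widetilde W$. For a deck transformation $\theta$ of $\widetilde W\to W$, Lemma \ref{lem:lift}(ii) gives $F\circ\theta=\lambda\circ F$ with $\lambda\in\tL$. As $\theta$ moves $(\tx,t,\widetilde w)$ by an amount independent of $t$, \eqref{eq:lip} shows that $\lambda$ moves points of arbitrarily large height by a bounded amount. So $\lambda$ is trivial by Lemma \ref{lem:thick}, and $F$ descends to an $r$-continuous map on $\tX_{>T}$. The same applies to $F'$.
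\end{rmk}

\section{Sequences of level sets}
\label{sec:levels}

\subsection{Statement of result} In the setting of Theorem \ref{thm:levels}, each level produces its own isomorphism $\Phi_n:\tG\to\tL$. Property $\FSL$ is used in \cite{FNvL} to make the induced maps agree, along a subsequence, up to conjugation in $\Lambda$. Since we only measure displacements, conjugation by isometries of $N$ is just as good. This weaker kind of stabilization needs no hypothesis on $\Lambda$. Write $\|\lambda\|_\infty:=\lim_k\|\lambda^k\|/k$ for the \emph{stable norm}.

\begin{prop}\label{prop:stab} Let $\Lambda$ be a finitely generated dense subgroup of a compact Lie group $K$. Let $\Delta$ be a finitely generated group, and let $\rho_n:\Delta\to\Lambda$ be surjective homomorphisms with $\sup_n\|\rho_n(\delta)\|_\infty<\infty$ for each $\delta\in\Delta$. Then the $\rho_n$ lie in finitely many $K$-conjugacy classes.
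\end{prop}

\subsection{Stable norms and traces}

\begin{lem}\label{lem:traces} Let $\Lambda\subseteq\GL_m(\bbC)$ be finitely generated and let $R$ be a positive integer. Then the elements $\lambda\in\Lambda$ with $\|\lambda\|_\infty<R$ have only finitely many traces.
\end{lem}
\begin{proof} The matrix entries of $\Lambda$ lie in a finite extension of a purely transcendental field $\bbQ(\xi)\subseteq\bbC$, where $\xi=(\xi_1,\dots,\xi_j)$ and $j\geq0$. Restrict scalars to $\bbQ(\xi)$. By Cayley--Hamilton, the eigenvalues of each original matrix are roots of the characteristic polynomial of the new one. So it suffices to assume that the entries lie in $\bbQ(\xi)$, and to show that only finitely many characteristic polynomials occur.

Let $S$ consist of the generators, their inverses and the identity. Choose a nonzero $q\in\bbZ[\xi]$ such that the matrices $qs$, for $s\in S$, have entries in $\bbZ[\xi]$. If $\|\lambda\|_\infty<R$, then $\|\lambda^k\|\leq kR$ for some $k\geq1$. So $(q^R\lambda)^k$ is a product of $kR$ matrices of the form $qs$.

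Let $P$ be any coefficient of the characteristic polynomial of $q^R\lambda$. Since $(q^R\lambda)^k$ has entries in $\bbZ[\xi]$, the eigenvalues of $q^R\lambda$ are integral over this ring. It is integrally closed, so $P\in\bbZ[\xi]$. Next, for $a\in\bbC^j$ with $q(a)\neq0$, the spectral radius of $(q^R\lambda)(a)$ is at most $\max_{s\in S}\|(qs)(a)\|_{\mathrm{op}}^R$. Hence $|P(a)|\leq C(1+|a|)^C$ with $C$ independent of $\lambda$, and by continuity this holds on all of $\bbC^j$. Cauchy's estimates now bound the degree and the integer coefficients of $P$. So there are finitely many possibilities for the characteristic polynomial of $q^R\lambda$, and hence for that of $\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stab}] Embed $K$ in some $\Un(m)$. By Lemma \ref{lem:traces}, $\tr\rho_n(\delta)$ takes finitely many values for each $\delta$. Fix a finite symmetric generating set of $\Delta$. Each positive word $\omega$ in it defines a polynomial $\tr\omega(a)-\tr\omega(b)$ in two tuples $a,b$ of matrices. By Hilbert's basis theorem, finitely many of these polynomials have the same common zeros as all of them. So the character of an $m$-dimensional representation of $\Delta$ is determined by its values on a fixed finite set. Therefore the $\rho_n$ have finitely many characters, and being unitary they lie in finitely many $\Un(m)$-conjugacy classes.

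A unitary matrix conjugating one $\rho_n$ to another normalizes $\Lambda$. It thus lies in the normalizer $H$ of $K$ in $\Un(m)$, which is compact. Conjugation by $K$ is trivial on $H/K$, so $K$ acts trivially on the orthogonal complement of $\operatorname{Lie}(K)$ in $\operatorname{Lie}(H)$. It follows that the product of $K$ with its centralizer is open in $H$, and so has finite index. Hence each $H$-conjugacy class of homomorphisms into $K$ is a finite union of $K$-conjugacy classes.
\end{proof}

\subsection{End of the proof} Put $\tX_t:=t\tM\times W$ and $X_t:=\tX_t/\tG$, and define $\tY_s$ and $Y_s$ similarly. As in Section \ref{sec:prelim}, $M_t$ is quasi-isometric to $X_t$, with constants independent of $t$.

\begin{proof}[Proof of Theorem \ref{thm:levels}] \emph{Step 1: Lifting.} We have uniform quasi-isometries $X_{t_n}\to Y_{s_n}$ with uniform coarse inverses. So the constants $r,r'$ in the proof of Proposition \ref{prop:lift} can be chosen independently of $n$. By Lemma \ref{lem:thick}, after discarding finitely many $n$, every point of the simply connected manifolds $\tX_{t_n}$ and $\tY_{s_n}$ is $r'$-thick. The last two paragraphs of that proof therefore apply, with no truncation. They give isomorphisms $\Phi_n:\tG\to\tL$ and $r$-continuous maps $F_n:\tX_{t_n}\to\tY_{s_n}$ and $F_n':\tY_{s_n}\to\tX_{t_n}$, equivariant for $\Phi_n$ and $\Phi_n\inv$.

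Let $\rho_n:\tG\to\Lambda$ and $\rho_n':\tL\to\Gamma$ be the surjections induced by $\Phi_n$ and $\Phi_n\inv$. Fix $(\tx,w)\in\tM\times W$ and write $F_n(\tx,w)=(\widetilde y_n,v_n)$. By \eqref{eq:lip}, for all $\delta\in\tG$,
\begin{equation}\label{eq:level}
\begin{split}
	&\max\big\{s_n\,d(\Phi_n(\delta)\widetilde y_n,\widetilde y_n),\ d(\rho_n(\delta)v_n,v_n)\big\}\\
	&\hspace{3cm}\leq r\big(t_n\,d(\delta\tx,\tx)+d(\delta w,w)+1\big).
\end{split}
\end{equation}

\emph{Step 2: Stabilization.} Fix $v\in V$ and $C$ such that $\|\lambda\|\leq C\,d(\lambda v,v)+C$ for all $\lambda\in\Lambda$. Given $\delta\in\tG$ and $k\geq1$, choose $a_k\in\pi_1(M)$ with $d(a_k\delta^k\tx,\tx)\leq\diam M$. Since $a_k$ acts trivially on $W$, applying \eqref{eq:level} to $a_k\delta^k$ gives
	$$\|\rho_n(a_k)\rho_n(\delta)^k\|\leq Cr\big(t_n\diam M+k\,d(\delta w,w)+1\big)+2C\,d(v_n,v)+C.$$
For fixed $n$, the elements $\rho_n(a_k)$ lie in a finite set by Proposition \ref{prop:finite}. Dividing by $k$ and letting $k\to\infty$, we get $\|\rho_n(\delta)\|_\infty\leq Cr\,d(\delta w,w)$ for all $n$.

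So Proposition \ref{prop:stab} applies to the $\rho_n$, and by symmetry to the $\rho_n'$. After passing to a subsequence and renumbering, we have $\rho_n=k_n\rho_1k_n\inv$ and $\rho_n'=g_n\rho_1'g_n\inv$, with $k_n\in\Isom(N)$ and $g_n\in\Isom(M)$. We may also assume that $t_n/s_n$ converges to some $\tau\in[0,\infty]$, and, exchanging the two actions if necessary, that $\tau\leq1$.

\emph{Step 3: Conjugacy.} Let $\varphi:\Gamma'\to\Lambda'$ be obtained from $\Phi_1$ by Construction \ref{constr:quot}. Let $x\in M'$ be the image of $\tx$, let $p_n\in N$ be the image of $\widetilde y_n$, and let $y_n\in N'$ be the image of $k_n\inv p_n$. Along a subsequence, $y_n$ converges to some $y$. Given $\gamma\in\Gamma'$, choose as before a preimage $\delta\in\tG$ with $d(\delta\tx,\tx)=d(\gamma x,x)$. Then
\begin{align*}
	d(\varphi(\gamma)y_n,y_n)&\leq d(\rho_1(\delta)k_n\inv p_n,k_n\inv p_n)\\
	&=d(\rho_n(\delta)p_n,p_n)\leq d(\Phi_n(\delta)\widetilde y_n,\widetilde y_n).
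\end{align*}
Dividing \eqref{eq:level} by $s_n$ and passing to the limit, we obtain $d(\varphi(\gamma)y,y)\leq r\tau\,d(\gamma x,x)$. So $\varphi$ is controlled.

If $\tau=0$, then $\Lambda'$ fixes $y$. In that case $\Lambda'$ and $\Gamma'$ are trivial by freeness, $M'$ and $N'$ are points by minimality, and we are done. Otherwise $s_n/t_n$ has a finite limit, and the same argument with $F_n'$ and $\rho_n'$ shows that $\varphi\inv$ is controlled. Proposition \ref{prop:criterion} completes the proof.
\end{proof}

\end{document}
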